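\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Pm}{\mathrm{Prim}}
\newcommand{\Gl}{\mathrm{Glimm}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}
\title{Glimm Spaces of Arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05, 54D50}
\keywords{Glimm space, AF $C^*$-algebra, Fell algebra, $k_R$-space}

\begin{abstract}
We show that the Glimm spaces of $C^*$-algebras are exactly the completely regular $k_R$-spaces, and that each of them is the Glimm space of a liminal AF algebra of the least possible size. We also determine which centres can accompany a given Glimm space, and which spaces arise from separable subhomogeneous algebras.
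\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{S:I}

Let $A$ be a $C^*$-algebra and $\Pm(A)$ its primitive ideal space. By identifying two primitive ideals whenever no bounded continuous function distinguishes them, one obtains the Glimm space $\Gl(A)$ and a surjection $\phi_A:\Pm(A)\to\Gl(A)$. The Glimm space carries the completely regular topology induced by these functions, and the Dauns--Hofmann theorem \cite{DH} identifies $C^b(\Gl(A))$ with the centre of the multiplier algebra of $A$. We write $\Gl_q(A)$ for the same set with the quotient topology. The two topologies agree if $A$ is $\sigma$-unital \cite[Theorem 2.6]{L}, but they can differ in general, as Somerset showed in an appendix to \cite{L}.

The realization of given spaces by AF algebras goes back to Bratteli \cite{B}, who treated compact metrizable spaces; for the second countable locally compact case see also \cite{HT}. Lazar and Somerset \cite[Theorem 2]{LS} settled the separable case. They proved that a Hausdorff space is the Glimm space of a separable $C^*$-algebra if and only if its topology is determined by a sequence of compact metrizable subspaces, and that the algebra can then be chosen AF. Without separability there are known necessary conditions: $\Gl_q(A)$ is a quotient of a locally compact Hausdorff space \cite[Proposition 2.4]{L}, and it is a $k_\omega$-space when $A$ is $\sigma$-unital, see \cite{LS2}.

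Our main result, Theorem \ref{T:Main}, removes separability from the theorem of Lazar and Somerset and at the same time strengthens its conclusion. The Glimm spaces of arbitrary $C^*$-algebras turn out to be the completely regular $k_R$-spaces, and those of $\sigma$-unital algebras are the $k_\omega$-spaces. Moreover, every $C^*$-algebra has the same Glimm space as an AF algebra which is liminal, and even a Fell algebra, with no increase in the density character or in the size of an approximate identity. From \cite{B} and \cite{LS} we take the idea of covering the given space by a totally disconnected one and making the points of each fibre indistinguishable by continuous functions. In \cite{LS} this is achieved through inclusions between primitive ideals, which a liminal algebra does not have. We use instead sequences with more than one limit in a locally Hausdorff space.

In Section \ref{S:Centre} we prescribe the Glimm space and the centre simultaneously (Theorem \ref{T:Centre}). One consequence is that every commutative $C^*$-algebra, separable or not, is the centre of an AF algebra. In Section \ref{S:Finite} we ask whether the irreducible representations in the main theorem can be made finite dimensional. For separable algebras we find the exact topological condition for this, and show that dimension two then suffices (Theorem \ref{T:Finite}).

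Compact spaces are not assumed to be Hausdorff, but completely regular spaces are. A cover $\{K_i\}$ of a space $X$ \emph{determines} $X$ if a set $F\subseteq X$ is closed as soon as each $F\cap K_i$ is closed in $K_i$. It \emph{functionally determines} $X$ if a real function on $X$ is continuous as soon as its restriction to each $K_i$ is continuous. The first property implies the second. A Hausdorff space is a \emph{$k$-space} if it is determined by its compact subsets, and a \emph{$k_R$-space} if it is functionally determined by them; see \cite{Mi} for completely regular $k_R$-spaces that are not $k$-spaces. A \emph{$k_\omega$-space} is a Hausdorff space determined by countably many compact subsets. Such a space is paracompact \cite[Theorem 1]{M}, hence completely regular. We need two facts about a compact Hausdorff space $K$ and an infinite cardinal $\kappa$. If $K$ is a continuous image of a space of weight at most $\kappa$, then $K$ has weight at most $\kappa$ \cite[Theorem 3.1.19]{E}. If $K$ has weight at most $\kappa$, then it is a continuous image of a totally disconnected compact Hausdorff space of weight at most $\kappa$ \cite[Theorem 3.2.2]{E}.

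As in \cite{Ka}, a $C^*$-algebra is \emph{AF} if it has a directed family of finite dimensional $C^*$-subalgebras with dense union. It is a \emph{Fell algebra} if each point of its spectrum has a neighbourhood on which some fixed positive element is represented by projections of rank one. Fell algebras are liminal. For infinite cardinals $\kappa\geq\lambda$, we say that a $C^*$-algebra has \emph{size} $(\kappa,\lambda)$ if it has a dense subset of cardinality at most $\kappa$ and an approximate identity of cardinality at most $\lambda$. To identify $\Gl(A)$ with a completely regular space $X$ it is enough to find a surjection $p:\Pm(A)\to X$ such that
\begin{equation}\label{E:id}
 C^b(\Pm(A))=\{g\circ p\mid g\in C^b(X)\}.
\end{equation}

We shall build spaces by two standard operations. For the first, let $\theta:O\to Z$ be a continuous map between locally compact Hausdorff spaces, and let $O^+=O\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $O$ is compact. We denote by $O\cup_\theta Z$ the disjoint union of $O$ and $Z$, topologized as the closed subspace
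\[
 \{(s,\theta(s))\mid s\in O\}\cup(\{\infty\}\times Z)
\]
of $O^+\times Z$. It is a locally compact Hausdorff space with $O$ as an open subspace and $Z$ as a closed subspace. The second coordinate $\hat\theta:O\cup_\theta Z\to Z$ is continuous and proper, that is, inverse images of compact sets are compact. A net $\{s_\alpha\}$ in $O$ converges to $z\in Z$ if and only if $s_\alpha\to\infty$ in $O^+$ and $\theta(s_\alpha)\to z$. If $O$ and $Z$ are both totally disconnected, or both of weight at most $\kappa$, then so is $O\cup_\theta Z$.

The second operation is gluing. Suppose that each of the spaces $U_e$ has an open subspace identified with an open subspace $O_e$ of a space $\Omega$. Let $T$ be the disjoint union of $\Omega$ and the sets $U_e\setminus O_e$, and call a subset of $T$ open if its traces on $\Omega$ and on all the $U_e$ are open. Any two of these pieces meet in a common open subspace, so $\Omega$ and the $U_e$ are open subspaces of $T$.

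It is known that locally compact, locally Hausdorff spaces are spectra of Fell algebras, see \cite[Theorem 6.6(2)]{HKS} and \cite[Section 3]{CHR}. The algebra in the next lemma is the groupoid algebra of those papers, written in terms of matrices. We give a direct proof, since we need additional properties and cannot assume second countability.

\begin{lem}\label{L:Fell}
Let $\{U_e\}_{e\in E}$ be a countable cover of a space $T$ by open subspaces that are locally compact and Hausdorff. There is a Fell algebra $A$ with $\Pm(A)$ homeomorphic to $T$ such that:
\begin{itemize}
\item[(a)] the dimension of the irreducible representation corresponding to $t\in T$ is the cardinality of $E_t:=\{e\mid t\in U_e\}$;
\item[(b)] if every $U_e$ is totally disconnected, then $A$ is AF;
\item[(c)] if every $U_e$ has weight at most $\kappa$ and is a union of at most $\lambda$ compact sets, then $A$ has size $(\kappa,\lambda)$;
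\item[(d)] if $E$ is finite and every $U_e$ is compact, then $A$ is unital.
\end{itemize}
\end{lem}

\begin{proof}
For an open subset $V$ of some $U_e$, we regard the elements of $C_0(V)$ as functions on $T$ that vanish outside $V$; they need not be continuous on $T$. Let $\{w_{ee'}\}$ be the standard matrix units on $\ell^2(E)$. In the $C^*$-algebra of all bounded functions from $T$ to the compact operators $\mathcal K(\ell^2(E))$, let $A_0$ be the linear span of the elements $hw_{ee'}$ with $h\in C_0(U_e\cap U_{e'})$. Multiplying two ideals of $C_0(U_{e'})$ we get
\[
 C_0(U_e\cap U_{e'})\,C_0(U_{e'}\cap U_{e''})\subseteq C_0(U_e\cap U_{e'}\cap U_{e''})\subseteq C_0(U_e\cap U_{e''}).
\]
Thus $A_0$ is a $*$-algebra. Let $A$ be its closure. The matrix entries of each $a\in A$ satisfy $a_{ee'}\in C_0(U_e\cap U_{e'})$. Evaluation at $t$ maps $A$ onto $\mathcal K(\ell^2(E_t))$, and so defines an irreducible representation $\pi_t$ on $\ell^2(E_t)$.

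Let $\pi$ be any irreducible representation of $A$. Since $(hw_{ee'})(hw_{ee'})^*=|h|^2w_{ee}$, it is non-zero on one of the commutative hereditary subalgebras $B_e:=C_0(U_e)w_{ee}$. The restriction of $\pi$ to $B_e$ is irreducible on its essential subspace \cite[Lemma 4.1.5]{P}. Hence there are $t\in U_e$ and a unit vector $\xi$ with $\pi(hw_{ee})\xi=h(t)\xi$ for all $h\in C_0(U_e)$. Taking $b=hw_{ee}$ with $h\geq0$ and $h(t)=1$, we obtain
\[
 \langle\pi(a)\xi,\xi\rangle=\langle\pi(bab)\xi,\xi\rangle=a_{ee}(t),\qquad a\in A.
\]
So $\pi$ is equivalent to $\pi_t$. The sets $\{t\mid a(t)\neq0\}$, $a\in A$, are open in $T$. They form a base, since they include the cozero sets of the functions in each $C_0(U_e)$. As $T$ is a $T_1$-space, $t\mapsto\ker\pi_t$ is a homeomorphism of $T$ onto $\Pm(A)$. If $h\in C_0(U_e)$ is positive and equal to $1$ near $t$, then $hw_{ee}$ is a projection of rank one near $t$. Thus $A$ is a Fell algebra and (a) holds.

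Under the hypothesis of (b), the functions with finite range are dense in each $C_0(U_e\cap U_{e'})$. Hence the elements of $A_0$ with finite range form a dense $*$-subalgebra of $A$. Any finite number of them are constant on the members of one finite partition of $T$ and take their values in one matrix algebra. They therefore generate a finite dimensional $C^*$-algebra, and (b) follows.

Under the hypothesis of (c), each $C_0(U_e\cap U_{e'})$ has a dense subset of cardinality at most $\kappa$, and so does $A$. For each $e$ choose at most $\lambda$ functions $h\in C_0(U_e)$, $0\leq h\leq1$, such that the interiors of the sets $h^{-1}(1)$ cover $U_e$. The finite suprema of the corresponding elements $hw_{ee}$, formed in the commutative algebra $\bigoplus_eB_e$, are an approximate identity for $A$ of cardinality at most $\lambda$. Finally, in (d) the unit is $\sum_e1_{U_e}w_{ee}$.
\end{proof}

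\section{Glimm spaces of liminal AF algebras}\label{S:Main}

This section contains the description of the Glimm spaces of $C^*$-algebras of any given size.

\begin{thm}\label{T:Main}
Let $\kappa\geq\lambda$ be infinite cardinals and let $X$ be a completely regular space. These conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is homeomorphic to $\Gl(A)$ for an AF Fell algebra $A$ of size $(\kappa,\lambda)$ whose irreducible representations act on separable Hilbert spaces;
\item[(ii)] $X$ is homeomorphic to $\Gl(A)$ for a $C^*$-algebra $A$ of size $(\kappa,\lambda)$;
\item[(iii)] $X$ is functionally determined by a cover consisting of at most $\lambda$ compact subspaces of weight at most $\kappa$.
\end{itemize}
If $\Gl$ is replaced by $\Gl_q$ and ``functionally determined'' by ``determined'', the equivalence holds for every space $X$ whose points are separated by $C^b(X)$.
\end{thm}

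\begin{rems}
\begin{enumerate}
\item The case $\kappa=\lambda=\aleph_0$ of the last assertion gives the characterization in \cite[Theorem 2]{LS}, with the added conclusion that the separable AF algebra can be chosen to be a Fell algebra.
\item The topology of $\Gl(A)$ is the weak topology induced by $C^b(\Gl_q(A))$. Thus a single AF Fell algebra reproduces both topologies on the Glimm space of a given $C^*$-algebra.
\end{enumerate}
\end{rems}

\begin{proof}[Proof of Theorem \ref{T:Main}]
We prove the two versions together. The implication $(i)\Rightarrow(ii)$ needs no argument.

$(ii)\Rightarrow(iii)$. Let $\{u_i\}_{i\in I}$ be an approximate identity of $A$ with $|I|\leq\lambda$, and put
\begin{equation}\label{E:Q}
 Q_i:=\{P\in\Pm(A)\mid\|u_i+P\|\geq1/2\},\qquad K_i:=\phi_A(Q_i).
\end{equation}
The sets $Q_i$ are compact, and their interiors cover $\Pm(A)$ because the norm functions are lower semicontinuous \cite[3.3.7 and 3.3.2]{D}. As $a$ runs through a dense subset of $A$, the sets $\{P\mid\|a+P\|>1\}$ form a base of $\Pm(A)$. So $\Pm(A)$ has weight at most $\kappa$. Consequently each $K_i$ is a compact Hausdorff space of weight at most $\kappa$, on which the topologies of $\Gl(A)$ and $\Gl_q(A)$ agree.

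If a real function $g$ is continuous on every $K_i$, then $g\circ\phi_A$ is continuous on every $Q_i$, hence on $\Pm(A)$. Thus $g$ is continuous on $\Gl(A)$. Likewise, if every $F\cap K_i$ is closed, then $\phi_A^{-1}(F)\cap Q_i$ is closed in $Q_i$ for every $i$. Thus $\phi_A^{-1}(F)$ is closed, and $F$ is closed in $\Gl_q(A)$.

$(iii)\Rightarrow(i)$. Let $\{K_i\}_{i\in I}$ be the given cover. For each $i$ choose a totally disconnected compact Hausdorff space $Y_i$ of weight at most $\kappa$ and a continuous map of $Y_i$ onto $K_i$. Let $Y$ be the topological sum of the $Y_i$ and $q:Y\to X$ the resulting surjection. Since $X$ is Hausdorff,
\[
 R:=\{(y_1,y_2)\in Y\times Y\mid q(y_1)=q(y_2)\}
\]
is closed in $Y\times Y$. Let $\Delta$ be the Cantor set and $\{c_n\}_{n\geq1}$ a dense sequence in it. Put
\[
 \Omega:=R\times\Delta,\qquad O_n:=R\times(\Delta\setminus\{c_1,\ldots,c_n\}).
\]
For $j=1,2$ define $\theta_j:\Omega\to Y$ by $\theta_j((y_1,y_2),c):=y_j$, and set
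\[
 U_{j,n}:=O_n\cup_{\theta_j}Y,\qquad j=1,2,\quad n\geq1.
\]
The copy of $y\in Y$ in $U_{j,n}$ will be written $[y]_{j,n}$. Let $T$ be obtained by gluing each $U_{j,n}$ to $\Omega$ along $O_n$.

The spaces $\Omega$ and $U_{j,n}$ form a countable open cover of $T$. They are locally compact, Hausdorff, totally disconnected and of weight at most $\kappa$. Each is a union of at most $\lambda$ compact sets: $\Omega$ is closed in $Y\times Y\times\Delta$, and $U_{j,n}$ has the proper map $\hat\theta_j$ onto $Y$. Lemma \ref{L:Fell} now gives an AF Fell algebra $A$ of size $(\kappa,\lambda)$ with $\Pm(A)=T$, whose irreducible representations act on separable spaces.

Define $p:T\to X$ to be $q\circ\theta_1=q\circ\theta_2$ on $\Omega$, and $q\circ\hat\theta_j$ on $U_{j,n}$. These definitions agree on the overlaps, so $p$ is a continuous surjection. We claim that every $f\in C^b(T)$ is constant on the fibres of $p$.

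Let $r=(y_1,y_2)\in R$, $j\in\{1,2\}$ and $m\leq n$. Since $\Delta$ has no isolated points, there is a sequence $\{t_k\}$ in $\Delta\setminus\{c_1,\ldots,c_n\}$ that converges to $c_m$. The sequence $\{(r,t_k)\}$ converges to $(r,c_m)$ in $\Omega$. It also leaves every compact subset of $O_n$, and $\theta_j$ has the constant value $y_j$ on it, so it converges to $[y_j]_{j,n}$ in $U_{j,n}$. Therefore
\begin{equation}\label{E:two}
 f(r,c_m)=f([y_j]_{j,n}),\qquad j=1,2,\quad m\leq n.
\end{equation}
The right side does not involve $m$, so $f(r,c_n)=f(r,c_1)$ for every $n$. By density, $f$ has a constant value $h(r)$ on $\{r\}\times\Delta$. Applying (\ref{E:two}) to $(y_1,y_2)$ and to $(y_j,y_j)$, we get
\[
 h(y_1,y_2)=f([y_j]_{j,n})=h(y_j,y_j),\qquad j=1,2,\quad n\geq1.
\]
Hence $g(q(y)):=h(y,y)$ defines a function on $X$, and $f=g\circ p$. The claim is proved.

Next we observe that, for $F\subseteq X$,
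\begin{equation}\label{E:closed}
 p^{-1}(F)\text{ closed}\ \Longrightarrow\ F\cap K_i\text{ closed for every }i.
\end{equation}
Indeed, $y\mapsto((y,y),c_1)$ is a continuous map of $Y$ into $T$ whose composition with $p$ is $q$. So $q^{-1}(F)$ is closed, and $F\cap K_i=q(q^{-1}(F)\cap Y_i)$ is compact.

If $g\circ p\in C^b(T)$, then (\ref{E:closed}), applied to the inverse images of closed sets under $g$, shows that $g$ is continuous on each $K_i$. Hence $g\in C^b(X)$. Together with the claim this proves (\ref{E:id}), and with it the first version of the theorem. In the second version, (\ref{E:id}) shows that $p$ and $\phi_A$ have the same fibres, because $C^b(X)$ separates points. Since the $K_i$ now determine $X$, (\ref{E:closed}) shows that $p$ is a quotient map. Thus $\Gl_q(A)$ is homeomorphic to $X$.
\end{proof}

\begin{cor}\label{C:All}
Up to homeomorphism:
\begin{itemize}
\item[(a)] the spaces $\Gl(A)$ are exactly the completely regular $k_R$-spaces;
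\item[(b)] the spaces $\Gl_q(A)$ are exactly the $k$-spaces whose points are separated by continuous real functions;
\item[(c)] the spaces $\Gl(A)$ with $A$ $\sigma$-unital are exactly the $k_\omega$-spaces.
\end{itemize}
In each case $A$ can be chosen to be an AF Fell algebra.
\end{cor}

\begin{proof}
For (a) and (b) take $\kappa=\lambda$ sufficiently large. For (c) use the second version of the theorem with $\lambda=\aleph_0$ and $\kappa$ large, recalling that $k_\omega$-spaces are completely regular and that $\Gl(A)=\Gl_q(A)$ for $\sigma$-unital $A$.
\end{proof}

In particular every metrizable space is the Glimm space of a liminal AF algebra. This includes the space of rational numbers, which by \cite{LS} cannot be obtained from a separable algebra.

\section{Algebras with a prescribed centre}\label{S:Centre}

Under the Dauns--Hofmann isomorphism the centre $Z(A)$ becomes a closed ideal of $C^b(\Gl(A))$. We now find all the ideals that occur in this way.

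\begin{thm}\label{T:Centre}
Let $X$ be a completely regular $k_R$-space and $J$ a closed ideal of $C^b(X)$. These conditions are equivalent:
\begin{itemize}
\item[(i)] there are a postliminal AF algebra $A$ and a homeomorphism of $\Gl(A)$ onto $X$ under which $Z(A)$ corresponds to $J$;
\item[(ii)] there are a $C^*$-algebra $A$ and a homeomorphism of $\Gl(A)$ onto $X$ under which $Z(A)$ corresponds to $J$;
\item[(iii)] $J=C_0(U)$ for an open, locally compact, possibly empty subset $U$ of $X$.
\end{itemize}
If $X$ is the Glimm space of a separable $C^*$-algebra, then the algebra in (i) can be chosen separable.
\end{thm}

\begin{rems}
\begin{enumerate}
\item Taking $U=X$ locally compact, we see that every commutative $C^*$-algebra is the centre of a postliminal AF algebra. If $X$ is compact then $1\in J$, so this algebra is unital. Thus the theorem of \cite{B} holds without separability.
\item ``Postliminal'' cannot be replaced by ``liminal'' in (i), even for $U=X=[0,1]$; see Lemma \ref{L:Open} below.
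\end{enumerate}
\end{rems}

\begin{proof}[Proof of Theorem \ref{T:Centre}]
Again $(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$. Let $U$ be the union of the cozero sets of the members of $J$. If $g\in J$ corresponds to $z\in Z(A)$ and $\varepsilon>0$, then $\{x\mid|g(x)|\geq\varepsilon\}$ is the image of the compact set $\{P\mid\|z+P\|\geq\varepsilon\}$. Hence $U$ is locally compact and $J$ is a closed ideal of $C_0(U)$. It has no common zero in $U$, so $J=C_0(U)$.

$(iii)\Rightarrow(i)$. We first construct a totally disconnected locally compact Hausdorff space $Y$ and a continuous surjection $q:Y\to X$ such that, for every bounded function $g$ on $X$,
\begin{equation}\label{E:Y}
 g\circ q\in C^b(Y)\iff g\in C^b(X),\qquad g\circ q\in C_0(Y)\iff g\in C_0(U).
\end{equation}
Let $r:X\to U^+$ be the continuous map that fixes $U$ and sends its complement to $\infty$. Let $s$ be a continuous map of a totally disconnected compact Hausdorff space $S$ onto $U^+$. Take a compact cover $\{K_i\}$ that functionally determines $X$, with every member repeated infinitely often. For each $i$ map a totally disconnected compact Hausdorff space $Y_i$ continuously onto
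\[
 \{(x,\sigma)\in K_i\times S\mid r(x)=s(\sigma)\}.
\]
On the topological sum $O$ of the $Y_i$, the two coordinates give continuous maps $q_0:O\to X$ and $\theta:O\to S$, with $r\circ q_0=s\circ\theta$ and $q_0(Y_i)=K_i$. In the compact space $O\cup_\theta S$ consider the open sets
\[
 V:=(s\circ\hat\theta)^{-1}(U),\qquad Y:=O\cup V.
\]
Define $q$ to be $q_0$ on $O$ and $s\circ\hat\theta$ on $V$. The two maps agree on $O\cap V=q_0^{-1}(U)$, so $q$ is continuous.

The first equivalence in (\ref{E:Y}) holds because each $Y_i\to K_i$ is a quotient map. For compact $K\subseteq U$ the set $q^{-1}(K)=(s\circ\hat\theta)^{-1}(K)$ is compact, so $g\in C_0(U)$ implies $g\circ q\in C_0(Y)$. Conversely, let $g\circ q\in C_0(Y)$. If $x\notin U$, then the closed set $q^{-1}(x)$ lies in $O$ and meets infinitely many $Y_i$. It is therefore not compact, and $g(x)=0$. Also $g$ is continuous and each set $\{x\mid|g(x)|\geq\varepsilon\}$ is the image of a compact set. Thus $g\in C_0(U)$, and (\ref{E:Y}) is proved.

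Now let $D$ be a dense subset of $R:=\{(y_1,y_2)\in Y\times Y\mid q(y_1)=q(y_2)\}$. The first coordinates of its members are dense in $Y$. For $d=(y_1,y_2)\in D$ represent $C_0(Y)$ on $H_d:=\ell^2\oplus\ell^2$ by $h\mapsto h(y_1)1\oplus h(y_2)1$. Let $\rho$ be the direct sum of these representations, acting on $H:=\bigoplus_dH_d$. Let $I$ be the $c_0$-direct sum of the algebras $\mathcal K(H_d)$, and put
\[
 A:=I+\rho(C_0(Y)).
\]
If $\rho(h)\in I$, then $h$ vanishes on a dense set, so $h=0$. Thus $A$ is a $C^*$-algebra with $A/I\cong C_0(Y)$, and it is postliminal. Let $B$ be a finite dimensional $C^*$-subalgebra of $C_0(Y)$ and $e$ the projection onto the span of finitely many standard basis vectors of $H$. Then $e$ commutes with $\rho(B)$, so $eIe+\rho(B)$ is a finite dimensional $C^*$-algebra. These algebras form a directed family with dense union, so $A$ is AF.

The space $\Pm(A)$ consists of the closed subspace $\Pm(A/I)=Y$ and the kernels $P_d$ of the representations on the spaces $H_d$. Extend $q$ to $p:\Pm(A)\to X$ by $p(P_d):=q(y_1)$ for $d=(y_1,y_2)$. If $k\in I$ and $k+\rho(h)\in P_d$, then $h(y_1)=h(y_2)=0$. So $y_1$ and $y_2$ lie in the closure of $\{P_d\}$, and every $f\in C^b(\Pm(A))$ satisfies $f(y_1)=f(P_d)=f(y_2)$. By density, $f(y_1)=f(y_2)$ for all $(y_1,y_2)\in R$. Hence $f=g\circ p$ for some $g$, and $g\in C^b(X)$ by (\ref{E:Y}).

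Conversely, for $g\in C^b(X)$ put $z_g:=\bigoplus_dg(p(P_d))1_{H_d}$. This operator commutes with $A$, and
\[
 z_gI\subseteq I,\qquad z_g\rho(h)=\rho((g\circ q)h).
\]
So $z_g$ is a central multiplier of $A$, and the continuous function on $\Pm(A)$ that corresponds to it is $g\circ p$. This proves (\ref{E:id}). If $g\circ q\in C_0(Y)$, then $z_g=\rho(g\circ q)\in A$. If $z_g=k+\rho(h)$ with $k\in I$, then calculating modulo $\mathcal K(H_d)$ gives $g(q(y_1))=h(y_1)$ for every $(y_1,y_2)\in D$, so $g\circ q=h\in C_0(Y)$. By (\ref{E:Y}), $Z(A)$ corresponds to $C_0(U)$.

Finally, suppose that $X$ is the Glimm space of a separable algebra. By Theorem \ref{T:Main} we may use countably many $K_i$, all metrizable. Then $U^+$ is a continuous image of a second countable space, so it is metrizable. We may therefore take $S$ and the $Y_i$ metrizable and $D$ countable, which makes $A$ separable.
\end{proof}

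\section{Algebras with finite dimensional irreducible representations}\label{S:Finite}

The algebras built in Section \ref{S:Main} have infinite dimensional irreducible representations. We now examine when this can be avoided, beginning with an obstruction that does not depend on separability.

\begin{lem}\label{L:Open}
Suppose that all the irreducible representations of $A$ are finite dimensional. Then $\Pm(A)$ has a dense open subset $G$ which $\phi_A$ maps homeomorphically onto a dense open subset of $\Gl(A)$. If $A$ is AF, then $G$ is totally disconnected.
\end{lem}

\begin{proof}
The set $F_n$ of kernels of irreducible representations of dimension at most $n$ is closed, and $\Pm(A)$ is a Baire space \cite[3.6.3 and 3.4.13]{D}. Put $G_n:=\Int(F_n\setminus F_{n-1})$, where $F_0=\emptyset$, and $G:=\bigcup_nG_n$. For a non-empty open set $V$ there is a least $n$ with $\Int(V\cap F_n)\neq\emptyset$. Then $\Int(V\cap F_n)\setminus F_{n-1}$ is a non-empty subset of $V\cap G_n$. So $G$ is dense.

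The ideal of $A$ corresponding to $G_n$ is $n$-homogeneous. By \cite[Theorem 3.2]{F}, it is the algebra of sections vanishing at infinity of a locally trivial $M_n$-bundle over the locally compact Hausdorff space $G_n$. For $h\in C_0(G_n)$ the section $h1$ is a scalar in every irreducible representation of $A$, so it lies in $Z(A)$. Therefore $h$, extended by zero, is continuous on $\Pm(A)$. These functions separate the points of $G$, and their cozero sets form a base of $G$. Hence $\phi_A$ is injective on $G$ and maps open subsets of $G$ to open subsets of $\Gl(A)$.

If $A$ is AF, its ideals are generated by projections $e$, so the compact open sets $\{P\mid\|e+P\|=1\}$ form a base of $\Pm(A)$. The open Hausdorff subspace $G$ is then totally disconnected.
\end{proof}

\begin{thm}\label{T:Finite}
For a Hausdorff space $X$ these conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is homeomorphic to $\Gl(A)$ for a separable Fell algebra $A$ whose irreducible representations have dimension at most two;
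\item[(ii)] $X$ is homeomorphic to $\Gl(A)$ for a separable $C^*$-algebra $A$ whose irreducible representations are finite dimensional;
\item[(iii)] $X$ is determined by an increasing sequence $\{X_n\}$ of compact metrizable subspaces, each of which is the closure of its interior.
\end{itemize}
The equivalence remains true if $A$ is required to be AF in (i) and (ii), and $X$ is required in (iii) to have a dense open totally disconnected subset. In both versions, the algebra in (i) can be chosen unital when $X$ is compact.
\end{thm}

\begin{rems}
\begin{enumerate}
\item Condition (iii) is a real restriction, even among Baire spaces. The Arens space $\{\infty\}\cup\mathbb N\cup\mathbb N^2$ is determined by the convergent sequences $n\to\infty$ and $(n,m)\to n$ as $m\to\infty$. So it is the Glimm space of a separable AF Fell algebra, and its isolated points are dense. If it satisfied (iii), then $\infty$ would be the limit of a sequence of isolated points. Such a sequence would meet each $\{n\}\times\mathbb N$ in a finite set, and so would form a closed set, which is a contradiction.
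\item The irreducible representations of a unital liminal algebra are finite dimensional. Hence, for compact metrizable $X$, the algebra $C(X)$ is the centre of a unital liminal AF algebra if and only if $X$ has a dense open totally disconnected subset.
\end{enumerate}
\end{rems}

\begin{proof}[Proof of Theorem \ref{T:Finite}]
Only two implications need proof.

$(ii)\Rightarrow(iii)$. Let $G$ be as in Lemma \ref{L:Open}, and define $Q_n$ by (\ref{E:Q}) from a sequential approximate identity. Put
\[
 V_n:=\Int Q_1\cup\cdots\cup\Int Q_n,\qquad X_n:=\overline{\phi_A(V_n\cap G)}.
\]
Then $X_n$ is the closure of an open set, and it lies in the compact metrizable set $\phi_A(Q_1\cup\cdots\cup Q_n)$. Since $G$ is dense, $\phi_A(V_n)\subseteq X_n$. The $V_n$ form an open cover of $\Pm(A)$, so the $X_n$ determine $\Gl_q(A)=\Gl(A)$. In the AF case, $\phi_A(G)$ is dense, open and totally disconnected.

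$(iii)\Rightarrow(i)$. Let $W$ be a dense open totally disconnected subset of $X$ in the AF version, and let $W:=X$ otherwise. If $X$ is compact then it is metrizable, and we take $X_n=X$ for all $n$. With $X_0:=\emptyset$, put
\[
 W_n:=(W\cap\Int X_n)\setminus X_{n-1},\qquad K_n:=\overline{W_n}.
\]
The $W_n$ are disjoint, open and locally compact. The hypothesis gives $X_n\setminus X_{n-1}\subseteq K_n\subseteq X_n$. So $X_n=K_1\cup\cdots\cup K_n$, and the $K_n$ determine $X$. We discard those that are empty.

We need compact metrizable spaces $Y_n$ containing $W_n$ as a dense open subspace, and continuous maps $q_n:Y_n\to K_n$ extending the identity of $W_n$. In the first version we take $Y_n:=K_n$. In the AF version we want $Y_n$ to be totally disconnected. To arrange this, fix a metric on $K_n$ and a continuous map $s$ of the Cantor set $\Delta$ onto $K_n$. Partition $W_n$ into countably many non-empty compact open sets so that, for each $\varepsilon>0$, only finitely many have diameter greater than $\varepsilon$. Let $\theta:W_n\to\Delta$ be constant on each of these sets $V$, with value in $s^{-1}(V)$. Take for $Y_n$ the closure of $W_n$ in $W_n\cup_\theta\Delta$, and let $q_n:=s$ on $Y_n\setminus W_n$. The distance from $w$ to $s(\theta(w))$ tends to zero as $w\to\infty$ in $W_n^+$, so $q_n$ is continuous.

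In either version $q_n$ is onto. Moreover $q_n(Y_n\setminus W_n)\subseteq K_n\setminus W_n$, since a sequence leaving all compact subsets of $W_n$ has no limit in $W_n$. Let $Y$ be the topological sum of the $Y_n$, with a fixed compatible metric, and let $q:Y\to X$ be the resulting quotient map. Put $W':=\bigcup_nW_n$, a dense open subset of $Y$. As $W_n\cap K_m=\emptyset$ for $m\neq n$, each point of $W'$ is alone in its fibre under $q$.

Let $E$ be the set of pairs $e=(m,n)$ for which the compact metrizable space
\[
 Z_e:=\{(y_1,y_2)\in(Y_m\setminus W_m)\times(Y_n\setminus W_n)\mid q(y_1)=q(y_2)\}
\]
is non-empty. For $e\in E$ choose a sequence $z_{e,k}=(y^1_{e,k},y^2_{e,k})$, $k\geq1$, in $Z_e$ that has every point of $Z_e$ as a cluster point. Next choose pairwise disjoint non-empty compact sets
\[
 L^j_{e,k}\subseteq W',\qquad e\in E,\quad k\geq1,\quad j=1,2,
\]
such that $L^j_{e,k}$ is the closure of its interior and lies in the ball of radius $1/k$ about $y^j_{e,k}$. This can be done by induction along an enumeration of the triples $(e,k,j)$. Indeed, the sets already chosen form a compact subset of $W'$, which misses some neighbourhood of $y^j_{e,k}\notin W'$, and every such neighbourhood meets $W'$.

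Let $L_e$ be the topological sum of copies of the sets $L^j_{e,k}$, $k\geq1$, $j=1,2$. Let $\theta_e:L_e\to Z_e$ have the value $z_{e,k}$ on $L^j_{e,k}$. The space $U_e:=L_e\cup_{\theta_e}Z_e$ is compact and metrizable. Form $T$ by gluing each $U_e$ to $Y$ along
\[
 O_e:=\bigcup_{k,j}\Int_YL^j_{e,k},
\]
which is an open subspace of both. The $O_e$ are disjoint, so a point of $T$ lies in at most two members of the cover $\{Y\}\cup\{U_e\}_{e\in E}$. Lemma \ref{L:Fell} gives a separable Fell algebra $A$ with $\Pm(A)=T$ and irreducible representations of dimension at most two. In the AF version all members of the cover are totally disconnected, so $A$ is AF. If $X$ is compact, then $Y=Y_1$ and $|E|\leq1$, so $A$ is unital.

Define $p:T\to X$ to be $q$ on $Y$ and on the copies of the $L^j_{e,k}$, and put $p(z):=q(y_1)$ for $z=(y_1,y_2)\in Z_e$. Fix $e$ and $j$, and suppose that points $l_\nu\in L^j_{e,k_\nu}$ converge in $U_e$ to $z=(y_1,y_2)\in Z_e$. This means that $k_\nu\to\infty$ and $z_{e,k_\nu}\to z$. Then the corresponding points of $Y$ converge to $y_j$, so $p(l_\nu)\to p(z)$. It follows that $p$ is continuous on each $U_e$, and hence on $T$.

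Let $f\in C^b(T)$. A point of $L^j_{e,k}$ and its copy in $U_e$ are limits of one sequence in $\Int_YL^j_{e,k}$, so $f$ has the same value at both. Given $z=(y_1,y_2)\in Z_e$, choose $k_\nu\to\infty$ with $z_{e,k_\nu}\to z$, and points $l^j_\nu\in\Int_YL^j_{e,k_\nu}$. In $T$ the sequence $\{l^j_\nu\}$ converges both to $z$ and to $y_j$. Thus $f(y_1)=f(z)=f(y_2)$. We conclude that $f=g\circ p$ for a function $g$ on $X$, and $g$ is continuous because $q$ is a quotient map. So (\ref{E:id}) holds. As $X$ is a $k_\omega$-space, it is completely regular, and the proof is finished.
\end{proof}

We do not have a non-separable version of Theorem \ref{T:Finite}. The next result shows that one cannot simply allow uncountably many compact sets in (iii). For an infinite cardinal $\kappa$, let $\Phi_\kappa$ be the sequential fan, obtained from the topological sum of $\kappa$ non-trivial convergent sequences by identifying their limits. It is completely regular, and it is determined by these sequences, each of which is compact, metrizable and the closure of its interior. Write $\cc:=2^{\aleph_0}$.

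\begin{prop}
The fan $\Phi_\kappa$ is the Glimm space of a $C^*$-algebra whose irreducible representations are finite dimensional if and only if $\kappa\leq\cc$. In that case it is the Glimm space of an AF Fell algebra whose irreducible representations have dimension at most two.
\end{prop}

\begin{proof}
Write $\Phi_\kappa=\{*\}\cup D$, where $D$ is the disjoint union of the sequences $D_\alpha$, $\alpha<\kappa$. Suppose that $\Gl(A)=\Phi_\kappa$ with $A$ as in Lemma \ref{L:Open}. The dense set $\phi_A(G)$ contains all the isolated points, so we may identify $D$ with a dense subset of $G$, and hence of $\Pm(A)$. A compact subset of $\Phi_\kappa$ meets only finitely many $D_\alpha$, and $\Pm(A)$ is locally compact. Thus the closures $C_\alpha$ of the $D_\alpha$ in $\Pm(A)$ form a locally finite cover.

Each $C_\alpha$ is the primitive ideal space of a quotient of $A$ that embeds in a countable product of matrix algebras. This quotient has cardinality $\cc$, so $C_\alpha$ has weight at most $\cc$. By local finiteness, $C_\alpha$ meets at most $\cc$ of the sets $C_\beta$. Start with one index, and repeatedly adjoin all $\beta$ for which $C_\beta$ meets a set already chosen. After countably many steps we obtain a non-empty set $\Lambda$ of at most $\cc$ indices such that $C_\alpha\cap C_\beta=\emptyset$ for $\alpha\in\Lambda$ and $\beta\notin\Lambda$. The set $\bigcup_{\alpha\in\Lambda}C_\alpha$ is then open and closed. Its characteristic function induces a continuous function on $\Phi_\kappa$ that equals $1$ on $D_\alpha$ for $\alpha\in\Lambda$ and $0$ on the other sequences. Continuity at $*$ shows that there are no other sequences, so $\kappa\leq\cc$.

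For the converse we use a variant of the Mr\'owka--Isbell space. If $\kappa\leq\cc$, there are infinite subsets $N_\alpha$ of $D_0$, $0<\alpha<\kappa$, any two of which have finite intersection. Put $N_0:=\emptyset$ and $T:=D\cup\{t_\alpha\mid\alpha<\kappa\}$. Let the points of $D$ be isolated, and let a basic neighbourhood of $t_\alpha$ consist of $t_\alpha$ and a cofinite subset of $D_\alpha\cup N_\alpha$. The open sets $D_0\cup\{t_0\}$ and $T\setminus\{t_0\}$ are locally compact, Hausdorff and totally disconnected. By Lemma \ref{L:Fell}, $T=\Pm(A)$ for an algebra of the required kind. The sequence $N_\alpha$, $\alpha>0$, converges to both $t_\alpha$ and $t_0$. So a function on $T$ is continuous if and only if it has a single value at all the $t_\alpha$ and tends to that value along every $D_\alpha$. Hence (\ref{E:id}) holds for the map $p:T\to\Phi_\kappa$ that fixes $D$ and sends each $t_\alpha$ to $*$.
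\end{proof}

Thus $\Phi_{\aleph_2}$ is the Glimm space of a subhomogeneous $C^*$-algebra if and only if the continuum hypothesis fails, whereas by Corollary \ref{C:All} it is always the Glimm space of an AF Fell algebra.

\end{document}
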